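\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\row}{row}

\begin{document}
\title{Piggybacking Codes With Optimal Repair Bandwidth and Order-Optimal Repair\\ at Every Sub-packetization Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piggybacking lowers the repair cost of an MDS code by adding symbols of one instance of the code to the parities of another. With $r$ parity nodes, the best known piggybacking codes download a fraction of order $1/\sqrt r$ of the file, whereas the cut-set bound is about $1/r$. Whether this gap is inherent has been open. Building on the duplication transformation of Li, Liu, and Tang, we present a transformation that combines a piggybacking pattern with an arbitrary $(n,k)$ MDS code, using no larger field and no extra multiplications. It yields three explicit codes. The first meets the cut-set bound exactly at every node. The second is within a factor $1+\epsilon$ of the bound, with a sub-packetization level independent of $n$. The third reads a fraction $O((\log\log r)/r)$ of the file with only $r$ instances. A fourth code, built on a Reed--Solomon code, is within a factor $4$ of the cut-set bound with $\lfloor r/2\rfloor+1$ instances. Matching lower bounds determine, for long codes and up to absolute constants, both the least download and the least data read of piggybacking codes for every number of instances. In particular, the factor $\log\log r$ is unavoidable. We also show that optimal access at the systematic nodes requires exactly $r^k$ instances.
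\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{arge} storage systems spread each file over many nodes and protect it with a maximum distance separable (MDS) code, so that any $k$ of the $n$ nodes determine the file. The most frequent operation on the redundancy is the repair of one failed node. Its cost is measured by the \textit{repair bandwidth}, the number of symbols that the surviving helper nodes send, and by the \textit{repair access}, the number of symbols that they read. Let $r=n-k$, and let each node store $N$ symbols, where $N$ is the \textit{sub-packetization level}. By the cut-set bound of Dimakis \textit{et al.} \cite{Dimakis}, both costs are at least
\begin{equation}\label{eq:cutset}
\gamma^*=(n-1)\frac{N}{r}.
\end{equation}
A cost divided by the file size $kN$ is called a \textit{rate}. For $k\gg r$, the bound corresponds to the rate $1/r$.

Many MDS array codes attain \eqref{eq:cutset}, e.g., \cite{Zigzag,Barg1,Barg2,LTT}, and others come within a factor $1+\epsilon$ of it with $N$ independent of $n$ \cite{Rawat,LLT}. The \textit{piggybacking} framework of Rashmi, Shah, and Ramchandran \cite{RSR} takes a more restrictive route. It encodes $N$ instances of a given scalar MDS code, the \textit{base code}, and adds to each instance functions of the instances encoded before it. The result is automatically MDS, it needs no larger field, and it is decoded by running the decoder of the base code $N$ times. For these reasons piggybacking has been implemented in the Hadoop file system \cite{Hitchhiker}.

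How much bandwidth the restriction costs has remained unclear. The best design in \cite{RSR} has rate $\frac{r-1}{2r-3}$. Shangguan and Ge \cite{SG} reached $\sqrt{2r-1}/r$ with $N=r$. Subsequent designs \cite{Yuan,OOP,WangZhang,Jiang,Shi} improved the constants and extended the savings to parity nodes, and recent work adds transformations from outside the framework \cite{Conjugate}. The design in \cite{Yang} is near-optimal, but it starts from an array code that already repairs its systematic nodes optimally. We know of no MDS piggybacking code over a scalar base code with rate $o(1/\sqrt r)$. Shangguan and Ge judged it very hard to combine the MDS property, a repair complexity close to that of the base code, and a rate $c/r$ with $c$ constant, and they asked for the least rate under the first two conditions \cite[Open Problem 2]{SG}. On the converse side, Hulett and Wootters \cite{HW} pointed out how little is known about the limits of the framework. They proved that, for $k\ge3$ and $N=r$, no piggybacking code attains \eqref{eq:cutset}. Outside the framework, the transformation of \cite{LTT} does reach \eqref{eq:cutset} from any nonbinary base code, but it couples the instances in both directions and uses $r^{\lceil n/r\rceil}$ of them.

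In this paper, we determine what piggybacking can achieve. Our starting point is the transformation of Li, Liu, and Tang \cite{LLT}, which extends the duplicated zigzag code of \cite{Zigzag}. There, node $j$ of a long code reuses the parity-check blocks of node $j\bmod n'$ of a short one. Only helpers in the residue class of the failed node send extra data, and scalar multipliers separate the nodes of a class so as to restore the MDS property. We duplicate a \textit{pattern} of piggybacks in the same way and let the columns of the base code separate the nodes. The remaining task is to find good patterns in which data flow in one direction only. With
\begin{equation}\label{eq:Lambda}
N_0=\min\{N,r\},\qquad \Lambda=\log_2\frac{\log_2(2r)}{\log_2(2r/N_0)},
\end{equation}
our results are as follows.
\begin{itemize}
\item Every MDS code can be piggybacked so that all nodes have bandwidth and access exactly $\gamma^*$. Repair takes at most $k$ multiplications per symbol, as for the base code. Thus the least rate asked for in \cite{SG} is the cut-set rate, and piggybacking itself attains it.
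\item For every integer $\tau\ge1$, access $(1+1/\tau)\gamma^*$ is achievable over every base code with $N=2\tau(r-1)r^{\tau+1}$, whatever the length.
\item For every $N$, the least average access of long piggybacking codes is $\Theta(n(1+N/r+\Lambda))$. For $N=r$, this is the rate $\Theta((\log\log r)/r)$.
\item For every $N$ and $k\ge r$, the least bandwidth is $\Theta(n(1+N/r))$, attained over Reed--Solomon codes. For $N=r$, this is the rate $\Theta(1/r)$.
\item For $k\ge2$, the least $N$ that allows access $\gamma^*$ at all systematic nodes is exactly $r^k$.
\end{itemize}

Section II fixes the model. Section III gives the transformation, and Section IV applies it to three patterns. Section V treats Reed--Solomon base codes. Section VI contains the lower bounds, Section VII compares the new codes with earlier ones, and Section VIII concludes.

\section{Preliminaries}
We write $[a,b)=\{a,\ldots,b-1\}$ and denote by $j\%m$ the remainder of $j$ modulo $m$. Throughout, $r=n-k\ge2$. We repeatedly use that, for $i\in[0,n)$ and $m\ge1$,
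\begin{equation}\label{eq:count}
|\{j\in[0,n)\setminus\{i\}: j\equiv i \bmod m\}|\le \Big\lceil\frac nm\Big\rceil-1\le\frac{n-1}{m}.
\end{equation}

\subsection{$(n,k)$ piggybacking codes}
Let $\C_0$ be an $(n,k)$ linear MDS code over $\F_q$ whose parity-check matrix has columns $h_0,\ldots,h_{n-1}\in\F_q^r$. Node $j$ stores $f_{j,0},\ldots,f_{j,N-1}\in\F_q$. The symbols $f_{0,y},\ldots,f_{n-1,y}$ form \textit{row} $y$. A \textit{piggybacking code} with base code $\C_0$ is defined by equations
\begin{equation}\label{eq:pb}
\sum_{j=0}^{n-1}h_jf_{j,y}+\sum_{j=0}^{n-1}\sum_{x=y+1}^{N-1}p_{j,y,x}f_{j,x}=\mathbf 0,\quad y\in[0,N),
\end{equation}
with arbitrary vectors $p_{j,y,x}\in\F_q^r$.

This is the parity-check form of the linear piggybacking codes of \cite{RSR,SG,HW}, with the rows encoded in the order $N-1,\ldots,0$. Indeed, solving \eqref{eq:pb} for the last $r$ nodes shows that each parity symbol equals the corresponding parity of $\C_0$ plus a linear function of the rows already encoded. Conversely, if row $y$ is a codeword of $\C_0$ plus such a function, then its syndrome is a linear function of the rows $x>y$, which gives \eqref{eq:pb}. As in \cite{SG,HW}, no further transformation is applied inside a node. Such transformations, which \cite{RSR} permits, can change the access but not the bandwidth.

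\subsection{The MDS property}
\begin{Lemma}[\cite{RSR}]\label{lem:mds}
Every code defined by \eqref{eq:pb} is an $(n,k)$ MDS array code.
\end{Lemma}
\begin{proof}
Row-by-row encoding shows that the dimension is $kN$. The nonzero row of largest index in a nonzero codeword lies in $\C_0$, so it has weight at least $r+1$.
\end{proof}

A \textit{parity check} is an array $w=(w_{j,x})$ such that $\sum_{j,x}w_{j,x}f_{j,x}=0$ for all codewords. Parity checks are the linear combinations of the equations \eqref{eq:pb}, that is,
\begin{equation}\label{eq:dual}
w_{j,x}=g_xh_j+\sum_{y<x}g_y\,p_{j,y,x}
\end{equation}
for some row vectors $g_0,\ldots,g_{N-1}\in\F_q^r$. For a space $W$ of parity checks, let $\LL_y(W)$ consist of the $y$-th rows of those $w\in W$ that vanish on the rows in $[0,y)$.

\begin{Lemma}\label{lem:lead}
We have $\LL_y(W)\subseteq\C_0^\perp$ for every $y$, and $\sum_y\dim\LL_y(W)=\dim W$.
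\end{Lemma}
\begin{proof}
If $w$ vanishes on the rows in $[0,y)$, then \eqref{eq:dual} gives $g_0=\cdots=g_{y-1}=\mathbf0$ by induction. Hence row $y$ of $w$ is $(g_yh_j)_j\in\C_0^\perp$. The spaces $\LL_y(W)$ are the successive quotients of a filtration of $W$, which proves the second claim.
\end{proof}

Since $\C_0^\perp$ is MDS, its nonzero words have weight at least $k+1$, and its words are determined by any $r$ coordinates.

\subsection{Repair}
To repair node $i$, each helper $j\ne i$ reads the symbols $f_{j,x}$ with $x$ in some set $A_{i,j}$ and sends linear combinations of them. The access is $\sum_{j\ne i}|A_{i,j}|$, and the bandwidth $\gamma_i$ is the total number of symbols sent. If the helpers send exactly what they read, we speak of repair \textit{by transfer}, and the two costs coincide.

We use the description of repair by parity checks from \cite{GW,HW}. Because the code is linear, each $f_{i,x}$ is a linear function of the symbols read. So there are parity checks $w^{i,x}$, $x\in[0,N)$, with
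\begin{equation}\label{eq:repchecks}
\begin{aligned}
&w^{i,x}_{i,x}=1,\qquad w^{i,x}_{i,y}=0\ \text{ for } y\ne x,\\
&w^{i,x}_{j,y}=0\ \text{ for } j\ne i,\ y\notin A_{i,j}.
\end{aligned}
\end{equation}
Since any $k$ nodes of an MDS code are independent, every repair uses at least $k$ helpers. Together with \eqref{eq:cutset}, this gives
\begin{equation}\label{eq:trivial}
\sum_{j\ne i}|A_{i,j}|\ge\gamma_i\ge\max\{k,\gamma^*\}.
\end{equation}

\section{A generic transformation}\label{sec:generic}
This section turns a pattern for $n'$ classes of nodes into a piggybacking code of any length. Call a pair $(y,t)\in[0,N)\times[0,r)$ a \textit{cell}, with \textit{row} $y$ and \textit{slot} $t$. It stands for the $t$-th of the $r$ equations of row $y$ in \eqref{eq:pb}.

\begin{Definition}
A \textit{pattern} with $n'$ classes is a list of injective maps $\sigma_0,\ldots,\sigma_{n'-1}$ from $[0,N)$ to the cells such that $\row\sigma_u(x)\le x$ for all $u$ and $x$. Row $x$ is \textit{direct} for class $u$ if $\row\sigma_u(x)=x$.
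\end{Definition}

A node of class $u$ will recover its symbol in row $x$ from the cell $\sigma_u(x)$. Let $Y_u=\{\row\sigma_u(x):x\in[0,N)\}$, let $O$ be the set of rows that are direct for at least one class, and put
\begin{equation}\label{eq:D}
\begin{aligned}
D_{u,v}=Y_u&\cup\{x:\sigma_v(x)\in\sigma_u([0,N))\}\\
&\cup\{x:\row\sigma_v(x)\in Y_u\cap O\}.
\end{aligned}
\end{equation}
Note that
\begin{equation}\label{eq:Drow}
D_{u,v}\subseteq Y_u\cup\{x:\row\sigma_v(x)\in Y_u\}.
\end{equation}

\noindent\textbf{Step 1. Choose a base code and a pattern}

Take any $(n,k)$ linear MDS code over $\F_q$ and any pattern. Use the systematic parity-check matrix, in which $h_k,\ldots,h_{n-1}$ are the unit vectors. For each node $j$, fix a slot $t_j$ with $h_j[t_j]\ne0$.

\noindent\textbf{Step 2. Duplicate the pattern}

Assign node $j$ to class $v=j\%n'$. Obtain $\pi_j$ from $\sigma_v$ as follows: in each row $y$ that is direct for $v$, say $\sigma_v(y)=(y,t)$, interchange the slots $t$ and $t_j$. Then $\pi_j$ is injective, $\row\pi_j(x)=\row\sigma_v(x)$, and $\pi_j(y)=(y,t_j)$ for every row $y$ direct for $v$. The new code is defined by one equation for each cell $(y,t)$:
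\begin{equation}\label{eq:cell}
\sum_{j=0}^{n-1}h_j[t]f_{j,y}+\sum_{(j,x):\ x>y,\ \pi_j(x)=(y,t)}f_{j,x}=0 .
\end{equation}

\begin{Theorem}\label{thm:generic}
The code \eqref{eq:cell} is an $(n,k)$ MDS piggybacking code over $\F_q$. Every node $i$ can be repaired by transfer with $A_{i,j}=D_{i\%n',\,j\%n'}$.
\end{Theorem}
\begin{proof}
The equations have the form \eqref{eq:pb}, so Lemma \ref{lem:mds} applies. Let $u=i\%n'$. We recover $f_{i,x}$ for $x=0,1,\ldots,N-1$ in turn from the equation of the cell $\pi_i(x)=(y,t)$.

First consider the terms of a helper $j$ of class $v$ in this equation. The symbol $f_{j,y}$ has been read because $y\in Y_u$. A piggyback $f_{j,x'}$ occurs only if $\pi_j(x')=(y,t)$. If $y\in O$, then $x'$ lies in the third set in \eqref{eq:D}. If $y\notin O$, then no slots of row $y$ were interchanged, so $\sigma_v(x')=\sigma_u(x)$ and $x'$ lies in the second set. Thus all helper terms are known.

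Next consider the terms of node $i$. If $y=x$, then $t=t_i$, and by injectivity the cell contains no piggyback of node $i$. The only term is $h_i[t_i]f_{i,x}$, whose coefficient is nonzero. If $y<x$, the terms are $h_i[t]f_{i,y}$ and $f_{i,x}$, and $f_{i,y}$ has already been recovered. In both cases we obtain $f_{i,x}$.
\end{proof}

\begin{Theorem}\label{thm:complexity}
Encoding the code \eqref{eq:cell} takes $N$ encodings of the base code and at most $nN$ further additions. Repairing a node takes at most $kN$ multiplications and $(k+n)N$ additions.
\end{Theorem}
\begin{proof}
Each stored symbol is a piggyback at most once, with coefficient $1$. Each repaired symbol is computed from one equation \eqref{eq:cell}. That equation involves $k$ systematic symbols, one parity symbol with coefficient $1$, and at most one piggyback per node. Solving it takes at most $k$ multiplications by precomputed constants and at most $k+n$ additions.
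\end{proof}

\begin{Remark}\label{rem:subset}
The usual repair of $N$ instances of the base code also takes $kN$ multiplications. If only some nodes need efficient repair, the piggybacks of the other nodes may be omitted. Those nodes then read only the rows in $Y_u$ when they help a node of class $u$.
\end{Remark}

\section{Piggybacking codes obtained by applying the generic transformation}
We give three patterns, in decreasing order of size. For an integer $x=\sum_a x_ar^a$ with digits $x_a\in[0,r)$, let $x(a,b)$ be the integer obtained by replacing the digit $x_a$ with $b$.

\subsection{An $(n,k)$ code $\C_1$ that attains the cut-set bound}
Selecting rows by the value of one digit is familiar from \cite{Zigzag,Barg1}. In those codes a node permutes the values of its digit cyclically, which \eqref{eq:pb} forbids. We move every value to $0$ instead. Let $N=r^{n'}$ and
\begin{equation}\label{eq:pat1}
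\sigma_u(x)=(x(u,0),\,x_u),\qquad u\in[0,n').
\end{equation}
This map is injective and $x(u,0)\le x$, so \eqref{eq:pat1} is a pattern. Let $\C_1$ be the resulting code.

\begin{Theorem}\label{thm:C1}
Over every base code, each node of $\C_1$ is repaired by transfer with
\[
\gamma_i\le\Big(1+\frac{(\lceil n/n'\rceil-1)(r-1)}{n-1}\Big)\gamma^*.
\]
In particular, $n'=n$ gives $\gamma_i=\gamma^*$ for all $i$. Moreover, any $m$ prescribed nodes can be given access $\gamma^*$ with $N=r^m$.
\end{Theorem}
\begin{proof}
Here $Y_u=\{x:x_u=0\}$ has $N/r$ elements. For $v\ne u$, the rows $x$ and $x(v,0)$ have the same $u$-th digit, so $D_{u,v}=Y_u$ by \eqref{eq:Drow}. Each of the at most $\lceil n/n'\rceil-1$ helpers in class $u$ reads at most $(r-1)N/r$ further symbols. Theorem \ref{thm:generic} gives the bound. For the last claim, take $n'=m$, give the prescribed nodes distinct classes, and omit the piggybacks of all other nodes as in Remark \ref{rem:subset}.
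\end{proof}

\begin{Example}
Take the $(4,2)$ code over $\F_3$ with systematic symbols $a,b$ and parities $a+b$ and $a+2b$. Prescribe the two systematic nodes, so that $N=4$. Up to sign, the first parity node stores $a_y+b_y$ in row $y$, and the second stores
\[
\begin{array}{ll}
\text{row }0:\ a_0+2b_0+a_1+b_2,&\text{row }1:\ a_1+2b_1+b_3,\\
\text{row }2:\ a_2+2b_2+a_3,&\text{row }3:\ a_3+2b_3 .
\end{array}
\]
The first systematic node is repaired from rows $0$ and $2$ of the helpers, and the second from rows $0$ and $1$. Each repair reads $6=\gamma^*$ symbols.
\end{Example}

\subsection{An $(n,k)$ code $\C_2$ with near-optimal access and sub-packetization independent of $n$}
The codes in \cite{Barg2,Rawat} let $r$ classes share one digit, one class for each value. This again creates cycles among the rows. We break them by stacking $M$ copies of the row set and sending each piggyback to the preceding copy.

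Let $\tau\ge1$, $M\ge2$, $N=Mr^\tau$, and $n'=r\tau$. Write row $\lambda r^\tau+x$ as $[\lambda,x]$, where $\lambda\in[0,M)$ and $x\in[0,r^\tau)$. For the class $u=ar+b$ with $a\in[0,\tau)$ and $b\in[0,r)$, put
\[
\sigma_u([\lambda,x])=\begin{cases}
([\lambda,x],\,b),& x_a=b,\\
([0,x],\,0),& x_a\ne b,\ \lambda=0,\\
([\lambda-1,x(a,b)],\,x_a),& x_a\ne b,\ \lambda\ge1 .
\end{cases}
\]
Each case is injective. The first and third cases use different slots of rows whose $a$-th digit is $b$, and the second uses other rows. Hence this is a pattern. Let $\C_2$ be the resulting code.

\begin{Theorem}\label{thm:C2}
Over every base code, each node of $\C_2$ is repaired by transfer with
\[
\gamma_i\le\Big(1+\frac{2(r-1)}{M}+\frac{r-1}{r\tau}\Big)\gamma^*.
\]
In particular, $\gamma_i\le(1+1/\tau)\gamma^*$ for $N=2\tau(r-1)r^{\tau+1}$.
\end{Theorem}
\begin{proof}
For $u=ar+b$, we have $Y_u=\{[\lambda,x]:\lambda=0\text{ or }x_a=b\}$. Let $v=a'r+b'\ne u$, and suppose that $\lambda\ge2$ and $\row\sigma_v([\lambda,x])\in Y_u$. We claim that $x_a=b$. This is clear if the row is direct for $v$. Otherwise, the $a$-th digit of $x(a',b')$ equals $b$. Then $a'=a$ would force $v=u$, so $a'\ne a$ and $x_a=b$. By \eqref{eq:Drow},
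\[
|D_{u,v}|\le\frac Nr+2r^\tau\Big(1-\frac1r\Big)=\frac Nr\Big(1+\frac{2(r-1)}M\Big).
\]
By \eqref{eq:count}, at most $(n-1)/(r\tau)$ helpers lie in class $u$, and each reads at most $(r-1)N/r$ symbols beyond this bound. Summing over the helpers proves the first claim. The second follows with $M=2\tau r(r-1)$.
\end{proof}

\subsection{An $(n,k)$ code $\C_3$ with order-optimal access for every $N$}
The designs in \cite{RSR} separate groups of nodes by slots, and the design in \cite{SG} separates them by rows. We use both kinds of separation and repeat them over layers of rapidly growing width.

Split the rows into $S\ge3$ consecutive layers, numbered from $0$, of widths $w_0=w_1=1$ and $w_2,\ldots,w_{S-1}\in[1,r+1)$. Thus $N=\sum_sw_s$. For $1\le s\le S-2$, fix
\[
m_s=w_s\lfloor r/w_{s+1}\rfloor
\]
disjoint \textit{blocks} of cells in layer $s$, each consisting of $w_{s+1}$ cells of a single row. Let $n'$ be a common multiple of the $m_s$. For every class $u$, put $\sigma_u(0)=(0,0)$ and $\sigma_u(1)=(0,1)$, and let $\sigma_u$ map layer $s+1$ bijectively onto block number $u\%m_s$ of layer $s$. This is a pattern. Let $\C_3$ be the resulting code.

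\begin{Theorem}\label{thm:C3}
Over every base code, each node of $\C_3$ is repaired by transfer with
\begin{equation}\label{eq:C3}
\gamma_i\le(n-1)\bigg(1+\sum_{s=1}^{S-2}\Big(1+\frac{w_{s+1}}{m_s}\Big)\bigg).
\end{equation}
For every $N\ge3$, the widths can be chosen so that
\begin{equation}\label{eq:C3b}
\gamma_i\le(n-1)\Big(\frac{2N}r+3\Lambda+13\Big).
\end{equation}
\end{Theorem}
\begin{proof}
Here $O=\{0\}$, and $Y_u$ has one row in each of the layers $0,\ldots,S-2$. In particular, it contains rows $0$ and $1$. So $D_{u,v}$ is the union of $Y_u$ and those layers $s+1$, $1\le s\le S-2$, for which $u\equiv v\bmod m_s$. Now \eqref{eq:C3} follows from \eqref{eq:count}.

To prove \eqref{eq:C3b}, let $e=\lfloor\log_2r\rfloor$ and $e_s=\lfloor e/2^{s-1}\rfloor$. Starting from $w_1=1=2^{e-e_1}$, define the nondecreasing sequence
\[
w_{s+1}=\begin{cases}2^{e-e_{s+1}},&w_s<2^e,\\ r,&w_s\ge2^e.\end{cases}
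\]
Use these widths until $N$ rows are covered, shortening the last layer if necessary. Shortening does not increase \eqref{eq:C3}. If $w_s<2^e$, then $m_s\ge w_s2^{e_{s+1}}$, so $w_{s+1}/m_s\le2^{e_s-2e_{s+1}}\le2$. If $w_s\ge2^e$, then $w_{s+1}/m_s\le r/w_s<2$. Thus every term of the sum in \eqref{eq:C3} is at most $3$, and it is at most $2$ when $w_s=r$.

We claim that the sequence satisfies $w_s\ge N_0$ for $s\ge\lceil\Lambda\rceil+4$. Put $z=\log_2(2r/N_0)$ and $s^*=\lceil\Lambda\rceil+2$. By \eqref{eq:Lambda}, $e_{s^*}\le\lfloor z/2\rfloor$. If $z\ge3$, then
\[
w_{s^*}>\frac r2\,2^{-\lfloor z/2\rfloor}=N_0\,2^{z-2-\lfloor z/2\rfloor}\ge N_0 .
\]
If $z<3$, then $e_{s^*+1}=0$, so $w_{s^*+2}=r$. This proves the claim.

The terms with $s\le\lceil\Lambda\rceil+3$ contribute at most $3\Lambda+12$. Any later term comes from a layer that is not the last and has width at least $N_0$. This requires $N>r$, and then that width is $r$. There are at most $N/r$ such terms, and they contribute at most $2N/r$.
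\end{proof}

For $N\le2$, the bound \eqref{eq:C3b} holds without any piggybacks. Since $\Lambda\le\log_2\log_2(2r)$, the access is $(2+o(1))\gamma^*$ as soon as $N/(r\log\log r)\to\infty$.

\section{An $(n,k)$ code $\C_4$ with order-optimal bandwidth over Reed--Solomon codes}
The term $\Lambda$ arises because a helper sends one symbol for each layer. If helpers may add symbols before sending them, many rows can share a single transmitted symbol.

Let the base code be a generalized Reed--Solomon code with distinct evaluation points $\alpha_0,\ldots,\alpha_{n-1}\in\F_q$, where $q\ge n+r$. After rescaling the nodes, we may take $h_j=(1,\alpha_j,\ldots,\alpha_j^{r-1})^\top$. Let $2\le N\le\lfloor r/2\rfloor+1$ and $m=r-N+1$, so that $m\ge N-1$. Choose distinct $\delta_0,\ldots,\delta_{m-1}\in\F_q$ different from all $\alpha_j$, and read their subscripts modulo $m$.

Define $\C_4$ by requiring, for every polynomial $g$ of degree less than $r$, that
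\begin{equation}\label{eq:C4}
\sum_{j=0}^{n-1}g(\alpha_j)f_{j,y}+\sum_{j=0}^{n-1}g(\delta_{y+j})f_{j,y+1}=0,\quad y\in[0,N),
\end{equation}
where the second sum is absent for $y=N-1$. This has the form \eqref{eq:pb}, so $\C_4$ is MDS. Nodes that are congruent modulo $m$ again share their piggybacking pattern.

\begin{Theorem}\label{thm:C4}
Each node of $\C_4$ can be repaired with
\[
\gamma_i\le\frac{r}{r-N+1}\,(n-1).
\]
In particular, $\gamma_i<4\gamma^*$ for $N=\lfloor r/2\rfloor+1$. For arbitrary $N\ge1$, there is a piggybacking code over the same base code with $\gamma_i\le(n-1)(2+4N/r)$ for all $i$.
\end{Theorem}
\begin{proof}
Let $E_t$ be the polynomial of degree $m-1$ that equals $1$ at $\delta_t$ and $0$ at the other $\delta$'s. To repair node $i$, put
\[
b_j=\sum_{y=0}^{N-2}E_{y+i}(\alpha_j)f_{j,y},\qquad j\in[0,n).
\]
For any polynomial $v$ of degree less than $N$, the product $vE_{y+i}$ has degree at most $r-1$. Apply \eqref{eq:C4} to row $y$ with $g=vE_{y+i}$, and sum over $y\in[0,N-1)$. Since $E_{y+i}(\delta_{y+j})$ is $1$ if $j\equiv i\bmod m$ and $0$ otherwise, we get
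\begin{equation}\label{eq:C4rep}
\sum_{j=0}^{n-1}v(\alpha_j)b_j+\sum_{j\equiv i\bmod m}\ \sum_{y=0}^{N-2}v(\delta_{y+i})f_{j,y+1}=0 .
\end{equation}

Each helper with $j\not\equiv i\bmod m$ sends $b_j$, and each other helper sends all its $N$ symbols. The unknowns left in \eqref{eq:C4rep} are $b_i,f_{i,1},\ldots,f_{i,N-1}$. Their coefficients are the values of $v$ at $\alpha_i,\delta_i,\ldots,\delta_{i+N-2}$, and these $N$ points are distinct because $N-1\le m$. Taking $v=1,X,\ldots,X^{N-1}$ gives an invertible Vandermonde system. Finally, $b_i$ determines $f_{i,0}$ because $E_i(\alpha_i)\ne0$. By \eqref{eq:count},
\[
\gamma_i\le(n-1)\Big(1+\frac{N-1}m\Big)=\frac{r(n-1)}{r-N+1}\le2(n-1).
\]
For $N=\lfloor r/2\rfloor+1$, we have $\gamma^*>(n-1)/2$, so $\gamma_i<4\gamma^*$.

For arbitrary $N$, split the rows into at most $1+2N/r$ groups of at most $\lfloor r/2\rfloor+1$ rows. Use $\C_4$ on each group, or the base code if the group has one row.
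\end{proof}

\begin{Remark}
If $N=o(r)$ and $r=o(k)$, then $\gamma_i=(1+o(1))k$. By \eqref{eq:trivial}, this is asymptotically optimal among all MDS array codes.
\end{Remark}

\section{Lower bounds on the repair access}
Both bounds in this section hold for every base code and for all choices of the vectors $p_{j,y,x}$ in \eqref{eq:pb}. The first shows that $\C_1$ cannot be made smaller. The last step of its proof is the intersection argument of Tamo, Wang, and Bruck \cite{Access}. What is special to piggybacking is that row $0$ takes part in every repair.

\begin{Theorem}\label{thm:exact}
Let $k\ge2$ and $1\le m\le k$. If $m$ nodes of a piggybacking code have repair access $\gamma^*$, then $N\ge r^m$.
\end{Theorem}
\begin{proof}
Let $J$ be the set of these nodes. For $i\in J$, let $W_i$ be the $N$-dimensional span of the checks in \eqref{eq:repchecks}. Put $d_y=\dim\LL_y(W_i)$ and $B_i=\{y:d_y>0\}$. By Lemma \ref{lem:lead}, $d_y\le r$ and $\sum_yd_y=N$, so $|B_i|\ge N/r$. Also $0\in B_i$, since $w^{i,0}$ is nonzero in row $0$.

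For $y\in B_i$, some nonzero word of $\LL_y(W_i)$ vanishes on any $d_y-1$ given coordinates. It has weight at least $k+1$, so the support of $\LL_y(W_i)$ has at least $k+d_y$ nodes. Every helper in this support reads row $y$. Hence the access is at least
\[
\sum_{y\in B_i}(k+d_y-1)=(k-1)|B_i|+N\ge\gamma^*.
\]
As $k\ge2$, equality forces $|B_i|=N/r$, $d_y=r$ for $y\in B_i$, and $A_{i,j}=B_i$ for every $j\ne i$.

Fix a set $P$ of $r$ nodes disjoint from $J$. By Lemma \ref{lem:lead}, a nonzero parity check is nonzero on at least $k+1$ nodes. So restriction to $P$ is a bijection from the $rN$-dimensional space of parity checks onto all arrays on $P$. For a set $B$ of rows, let $Z(B)$ be the space of checks whose restriction to $P$ is supported on the rows in $B$. Then $\dim Z(B)=r|B|$. Since $W_i\subseteq Z(B_i)$ and the dimensions agree, $W_i=Z(B_i)$.

For $I\subseteq J$, let $B_I=\bigcap_{i\in I}B_i$, with $B_\emptyset=[0,N)$. Let $j\in J\setminus I$. The space $Z(B_{I\cup\{j\}})$ lies in $W_j$, so its restriction to node $j$ is injective. It also lies in $W_i$ for each $i\in I$, so this restriction is supported on $B_I$. Therefore $r|B_{I\cup\{j\}}|\le|B_I|$. Iterating and using $0\in B_J$ gives $N\ge r^m$.
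\end{proof}

The second bound shows that $\C_3$ has the right order for every $N$.

\begin{Theorem}\label{thm:lower}
Let $n\ge r2^{r+2}$. In every $(n,k)$ piggybacking code, the repair access averaged over the nodes is at least
\[
(n-1)\max\Big\{\frac12,\ \frac Nr,\ \frac{\Lambda}{11}\Big\}.
\]
\end{Theorem}
\begin{proof}
See the Appendix.
\end{proof}

Theorems \ref{thm:C1} and \ref{thm:C3}--\ref{thm:lower}, together with \eqref{eq:trivial}, give the following summary. All implied constants are absolute.

\begin{Corollary}\label{cor:main}
\begin{itemize}
\item[(i)] Over every base code with $k\ge2$, the least $N$ for which all systematic nodes can have access $\gamma^*$ is $r^k$.
\item[(ii)] Over every base code with $n\ge r2^{r+2}$, the least average access of a piggybacking code with $N$ rows is $\Theta(n(1+N/r+\Lambda))$.
\item[(iii)] Over every generalized Reed--Solomon code with $k\ge r$ and $q\ge n+r$, the least average bandwidth of a piggybacking code with $N$ rows is $\Theta(n(1+N/r))$.
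\end{itemize}
\end{Corollary}

Thus, for long codes and growing $r$, bandwidth $O(\gamma^*)$ is possible exactly when $N=\Omega(r)$, and access $O(\gamma^*)$ is possible exactly when $N=\Omega(r\log\log r)$.

\section{Comparisons}
Table \ref{tab:main} lists the new codes together with earlier piggybacking codes and three constructions outside the framework. Table \ref{tab:num} gives numerical rates. Its entries for $\C_3$ come from \eqref{eq:C3} with the widths $(1,1,4,5,5)$, $(1,1,9,21,32)$, and $(1,1,16,64,85,89)$.

\begin{table*}[t]
\centering
\caption{Parameters of $(n,k)$ MDS array codes. Rates are upper bounds on bandwidth divided by $kN$ as $k\to\infty$.}\label{tab:main}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Code & Piggybacking & $N$ & Rate & Nodes covered & Base code or field\\
\hline\hline
Rashmi \textit{et al.} \cite{RSR} & yes & $2r-3$ & $(r-1)/(2r-3)$ & systematic & any MDS code\\
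Shangguan and Ge \cite{SG} & yes & $r$ & $\sqrt{2r-1}/r$ & systematic, on average & any MDS code\\
\hline
Li, Tang, and Tian \cite{LTT} & no & $r^{\lceil n/r\rceil}$ & $1/r$ & all & any nonbinary MDS code\\
Rawat \textit{et al.} \cite{Rawat} & no & $r^\tau$ & $(1+1/\tau)/r$ & all & $q>n^{(r-1)N+1}$\\
Li, Liu, and Tang \cite{LLT} & no & $r^{n'}$ & $(1+r/n')/r$ & all & $q>rn'\lceil n/(rn')\rceil$\\
\hline
$\C_1$ (Theorem \ref{thm:C1}) & yes & $r^n$ & $1/r$ & all & any MDS code\\
$\C_2$ (Theorem \ref{thm:C2}) & yes & $2\tau(r-1)r^{\tau+1}$ & $(1+1/\tau)/r$ & all & any MDS code\\
$\C_3$ (Theorem \ref{thm:C3}) & yes & $r$ & $(3\log_2\log_2(2r)+15)/r$ & all & any MDS code\\
$\C_4$ (Theorem \ref{thm:C4}) & yes & $\lfloor r/2\rfloor+1$ & $4/r$ & all & Reed--Solomon, $q\ge n+r$\\
\hline
\end{tabular}
\end{table*}

\begin{table}[t]
\centering
\caption{Rates with at most $r$ rows as $k\to\infty$}\label{tab:num}
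\begin{tabular}{|c|c|c|c|c|}
\hline
$r$ & \cite{SG}, $N=r$ & $\C_3$, $N=r$ & $\C_4$, $N=r/2+1$ & Cut-set\\
\hline\hline
16 & 0.348 & 0.359 & 0.222 & 0.063\\
64 & 0.176 & 0.107 & 0.061 & 0.016\\
256 & 0.088 & 0.031 & 0.016 & 0.004\\
\hline
\end{tabular}
\end{table}

The main points of comparison are the following.
\begin{itemize}
\item The codes $\C_1$ and $\C_2$ have all three properties sought in \cite{SG}, with $c=1$ and $c=1+1/\tau$, respectively. They also cover the parity nodes.
\item The code $\C_3$ keeps the setting of \cite{SG}, namely an arbitrary base code, repair by transfer, and $N=r$. It reduces the gap to the cut-set bound from order $\sqrt r$ to order $\log\log r$, which is the best possible.
\item The code $\C_4$ reduces the gap to a constant with about half as many rows.
\item The code $\C_2$ has the same guarantee $1+1/\tau$ as the code of \cite{Rawat} in Table \ref{tab:main}. Its sub-packetization is larger by the factor $2\tau r(r-1)$, but it is explicit and works over the field of the base code.
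\item Exact optimality is expensive within the framework. Optimal access at the systematic nodes needs $r^k$ rows, against $r^{\lceil n/r\rceil}$ for general codes \cite{Barg2,LTT}.
\end{itemize}

The new codes also have drawbacks. For small $r$, earlier designs can beat $\C_3$. The helpers of $\C_4$ read almost all of their symbols. As in \cite{LLT}, helpers in the class of the failed node carry a larger load than the others.

\section{Conclusion}
We showed that duplicating a one-directional pattern of piggybacks over an arbitrary MDS code attains the cut-set bound, and approaches it with a sub-packetization level independent of the length. For long codes, we also found the order of the least bandwidth and of the least access at every sub-packetization level. We have not determined the constants in Corollary \ref{cor:main}, and our proof of Theorem \ref{thm:lower} needs $n$ to be exponential in $r$. It also remains open whether helpers that combine their symbols allow a piggybacking code to attain the cut-set bound with far fewer than $r^k$ rows.

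\appendix[Proof of Theorem \ref{thm:lower}]
Fix a repair scheme for every node, with read sets $A_{i,j}$ and checks $w^{i,x}$ as in \eqref{eq:repchecks}. Let $\theta_y$ be the fraction of the ordered pairs $(i,j)$, $i\ne j$, for which $y\in A_{i,j}$. The average access is $(n-1)\beta$, where $\beta=\sum_y\theta_y$. By \eqref{eq:trivial} and $n\ge2r$, we have $\beta\ge1/2$ and $\beta\ge N/r$. It remains to show that $\beta\ge\Lambda/11$. The key step is that every sufficiently long interval of rows is read at a constant rate.

\begin{Lemma}\label{lem:interval}
If $0\le p<m\le N_0$ and $m^2\ge16\beta rp$, then $\sum_{y=p}^{m-1}\theta_y\ge1/4$.
\end{Lemma}
\begin{proof}
Restrict all checks to the rows in $[0,m)$. By \eqref{eq:dual}, the restrictions are parity checks of the piggybacking code obtained by deleting the other rows from \eqref{eq:pb}, so Lemma \ref{lem:lead} applies to them. Let $W_i$ be the span of the $m$ restricted checks $w^{i,x}$, $x\in[0,m)$.

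Put $t=\lceil m/(4\beta)\rceil$. Then $1\le t\le m\le r$. Choose a uniformly random set $T$ of $t$ nodes, and let $W=\sum_{i\in T}W_i$. We bound $\dim W$ in two ways.

\textit{Lower bound.} Consider the $tm\times tm$ matrix with entries $w^{i,x}_{j,y}$, where $i,j\in T$ and $x,y\in[0,m)$. By \eqref{eq:repchecks}, its diagonal blocks are identity matrices, and its block $(i,j)$ with $i\ne j$ has rank at most $|A_{i,j}|$. Hence
\[
\dim W\ge tm-\sum_{i,j\in T,\ i\ne j}|A_{i,j}| .
\]
Since $t-1<m/(4\beta)$, taking expectations gives
\begin{equation}\label{eq:dimlow}
\mathbb E\dim W\ge tm-t(t-1)\beta\ge\tfrac34tm .
\end{equation}

\textit{Upper bound.} Fix $T$ and a row $y\in[p,m)$. For $j\notin T$, let $T_j=\{i\in T:y\in A_{i,j}\}$, and let $c_y$ be the average of $|T_j|$ over the $n-t$ nodes $j\notin T$. At least $(n-t)/2\ge r2^t$ of these nodes have $|T_j|\le2c_y$. As $T$ has $2^t$ subsets, there is a set $Q$ of $r$ such nodes that share the same set $T_j=T'$.

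For $i\in T\setminus T'$, every check in $W_i$ vanishes in row $y$ on $Q$. So the restrictions of the checks in $W$ to row $y$ and the nodes of $Q$ span a space of dimension at most $m|T'|\le2mc_y$. The space $\LL_y(W)$ lies in $\C_0^\perp$, so its restriction to $Q$ is injective. Hence $\dim\LL_y(W)\le2mc_y$.

For $y<p$, we use $\dim\LL_y(W)\le r$. Since $\mathbb E\,c_y=t\theta_y$, Lemma \ref{lem:lead} yields
\begin{equation}\label{eq:dimup}
\mathbb E\dim W\le pr+2mt\sum_{y=p}^{m-1}\theta_y .
\end{equation}
By hypothesis, $pr\le m^2/(16\beta)\le tm/4$. Comparing \eqref{eq:dimlow} with \eqref{eq:dimup} proves the lemma.
\end{proof}

Let $R=64\beta r$, and define $m_0=1$ and $m_{s+1}=\lceil\sqrt{16\beta rm_s}\,\rceil$. Then $m_{s+1}\le\sqrt{Rm_s}$, so $m_s\le R^{1-2^{-s}}$. Consequently, $m_s\le N_0$ for every
\[
s\le\Lambda':=\log_2\frac{\log_2R}{\log_2(R/N_0)} .
\]
In this range the sequence is strictly increasing, because $N_0<16\beta r$. Lemma \ref{lem:interval} therefore applies to the $\lfloor\Lambda'\rfloor+1$ disjoint intervals $[0,m_0),[m_0,m_1),\ldots$, and we obtain $4\beta\ge\Lambda'$.

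Put $z=\log_2(64\beta)\ge5$. We have $R\ge2r$ and, because $\log_2(2r/N_0)\ge1$,
\[
\log_2\frac R{N_0}=z-1+\log_2\frac{2r}{N_0}\le z\log_2\frac{2r}{N_0}.
\]
Thus $\Lambda'\ge\Lambda-\log_2z$. Finally, $\beta\ge1/2$ gives $\log_2z\le z/2\le(6+\beta)/2\le\frac{13}2\beta$. It follows that $\Lambda\le4\beta+\frac{13}2\beta<11\beta$, as required. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \textit{IEEE Trans. Inform. Theory}, vol. 56, no. 9, pp. 4539--4551, 2010.

\bibitem{Zigzag} I. Tamo, Z. Wang, and J. Bruck, ``Zigzag codes: MDS array codes with optimal rebuilding,'' \textit{IEEE Trans. Inform. Theory}, vol. 59, no. 3, pp. 1597--1616, 2013.

\bibitem{Barg1} M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \textit{IEEE Trans. Inform. Theory}, vol. 63, no. 4, pp. 2001--2014, 2017.

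\bibitem{Barg2} M. Ye and A. Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' \textit{IEEE Trans. Inform. Theory}, vol. 63, no. 10, pp. 6307--6317, 2017.

\bibitem{LTT} J. Li, X. Tang, and C. Tian, ``A generic transformation to enable optimal repair in MDS codes for distributed storage systems,'' \textit{IEEE Trans. Inform. Theory}, vol. 64, no. 9, pp. 6257--6267, 2018.

\bibitem{Rawat} A. S. Rawat, I. Tamo, V. Guruswami, and K. Efremenko, ``MDS code constructions with small sub-packetization and near-optimal repair bandwidth,'' \textit{IEEE Trans. Inform. Theory}, vol. 64, no. 10, pp. 6506--6525, 2018.

\bibitem{LLT} J. Li, Y. Liu, and X. Tang, ``A systematic construction of MDS codes with small sub-packetization level and near-optimal repair bandwidth,'' arXiv:1901.08254.

\bibitem{RSR} K. V. Rashmi, N. B. Shah, and K. Ramchandran, ``A piggybacking design framework for read- and download-efficient distributed storage codes,'' \textit{IEEE Trans. Inform. Theory}, vol. 63, no. 9, pp. 5802--5820, 2017.

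\bibitem{Hitchhiker} K. V. Rashmi, N. B. Shah, D. Gu, H. Kuang, D. Borthakur, and K. Ramchandran, ``A `Hitchhiker's' guide to fast and efficient data reconstruction in erasure-coded data centers,'' in \textit{Proc. ACM SIGCOMM}, 2014.

\bibitem{SG} C. Shangguan and G. Ge, ``A new piggybacking design for systematic MDS storage codes,'' arXiv:1610.08223.

\bibitem{Yuan} S. Yuan, Q. Huang, and Z. Wang, ``A repair-efficient coding for distributed storage systems under piggybacking framework,'' \textit{IEEE Trans. Commun.}, vol. 66, no. 8, 2018.

\bibitem{OOP} G.-Y. Li, X. Lin, and X. Tang, ``An efficient one-to-one piggybacking design for distributed storage systems,'' \textit{IEEE Trans. Commun.}, vol. 67, no. 12, 2019.

\bibitem{WangZhang} K. Wang and Z. Zhang, ``An efficient piggybacking design framework with sub-packetization $l\le r$ for all-node repair,'' arXiv:2205.09659.

\bibitem{Jiang} Z. Jiang, H. Hou, Y. S. Han, P. P. C. Lee, B. Bai, and Z. Huang, ``Two new piggybacking designs with lower repair bandwidth,'' arXiv:2205.14555.

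\bibitem{Shi} H. Shi, Z. Jiang, Z. Huang, B. Bai, and H. Hou, ``Two piggybacking codes with flexible sub-packetization to achieve lower repair bandwidth,'' arXiv:2209.09691.

\bibitem{Conjugate} H. Shi, Z. Jiang, G. Deng, Z. Huang, and H. Hou, ``Joint design of piggyback and conjugate transformation functions for repair bandwidth reduction in piggybacking codes,'' arXiv:2605.03991.

\bibitem{Yang} B. Yang, X. Tang, and J. Li, ``A systematic piggybacking design for minimum storage regenerating codes,'' arXiv:1408.5468.

\bibitem{HW} R. Hulett and M. Wootters, ``Limitations on the achievable repair bandwidth of piggybacking codes with low substriping,'' arXiv:1707.02337.

\bibitem{GW} V. Guruswami and M. Wootters, ``Repairing Reed--Solomon codes,'' \textit{IEEE Trans. Inform. Theory}, vol. 63, no. 9, pp. 5684--5698, 2017.

\bibitem{Access} I. Tamo, Z. Wang, and J. Bruck, ``Access versus bandwidth in codes for storage,'' \textit{IEEE Trans. Inform. Theory}, vol. 60, no. 4, pp. 2028--2037, 2014.
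\end{thebibliography}
\end{document}
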